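\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{mainThm}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\def\R{\mathbb{R}}
\def\sH{\mathscr{H}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Short Existence Proof for the Pseudo-Parabolic KWC System,\\ and a Counterexample to Unrestricted Global Existence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Antil, Mizuno and Shirakawa introduced a pseudo-parabolic KWC system for grain boundary motion, and stated its global well-posedness without growth restrictions on the coefficients. This article constructs the solutions by one Galerkin approximation, one integration by parts and one Gronwall estimate. It also shows that the global existence statement is false as it stands: the comparison principle behind it fails, and there is a three-dimensional counterexample. Under the original assumptions we prove uniqueness, continuous dependence, and existence with the full regularity for as long as the solution stays bounded. Existence is global in dimension one. In dimensions two and three it is global under an extra condition, which the usual model coefficients satisfy.

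\section{Introduction}

Kobayashi, Warren and Carter \cite{KWC} describe a polycrystal by an orientation order $\eta$ and an orientation angle $\theta$, with the free energy
\[
\mathcal F(\eta,\theta):=\int_\Omega\Bigl(\frac12|\nabla\eta|^2+G(\eta)+\alpha(\eta)|\nabla\theta|\Bigr)dx .
\]
Let $\Omega\subset\R^N$, $N\in\{1,2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer normal $n_\Gamma$. Let $0<T<\infty$, $Q:=(0,T)\times\Omega$ and $g:=G'$. Antil, Mizuno and Shirakawa \cite{AMS} proposed the following gradient flow of $\mathcal F$:
\[
\mbox{(S)}\qquad
\begin{cases}
\partial_t\eta-\Delta(\eta+\mu^2\partial_t\eta)+g(\eta)+\alpha'(\eta)|\nabla\theta|=u&\mbox{in }Q,\\[1ex]
\displaystyle\alpha_0(\eta)\partial_t\theta-\diver\Bigl(\alpha(\eta)\frac{\nabla\theta}{|\nabla\theta|}+\nu^2\nabla\partial_t\theta\Bigr)=v&\mbox{in }Q,
\end{cases}
\]
with no-flux boundary conditions and initial data $[\eta_0,\theta_0]$. Their main results are the existence of an $H^2$-valued solution on $[0,T]$, and its uniqueness. Later work treats less regular data \cite{Miz}, optimal control \cite{AMS2}, and vector-valued systems with bounded coefficients \cite{AMSU}. The constructions in \cite{AMS,Miz,AMSU} all use time discretization.

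The existence proof in \cite{AMS} has two parts. The first solves a system whose coefficients are truncated at a level $M$. It needs two elliptic problems at each time step, a discrete energy inequality, two discrete $H^2$-estimates, and two regularity results from \cite{Aiki}. Section 4 replaces all of this by a short self-contained argument.

The second part removes the truncation by a comparison principle \cite[Lemma 5.4]{AMS}, which is used again in \cite{Miz}. (We refer throughout to the arXiv version of \cite{AMS}.) The proof of that lemma relies on the identity
\[
\int_\Omega\nabla\partial_tz\cdot\nabla[z]^+\,dx=\frac12\frac{d}{dt}\int_\Omega|\nabla[z]^+|^2\,dx .
\]
This identity is false. For $z=t+\cos x$ on $\Omega=(0,\pi)$ and $0<t<1$, the left side is $0$ and the right side is $\frac12\sqrt{1-t^2}$. It turns out that no other argument can close the gap. Our results are as follows.
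\begin{description}
\item[Main Theorem 1.] Existence and regularity up to a possible blow-up of $\eta$. Global existence if $N=1$, or if the extra condition (A6) below holds.
\item[Main Theorem 2.] Uniqueness and continuous dependence, as stated in \cite{AMS}.
\item[Main Theorem 3.] Failure of global existence under the assumptions of \cite{AMS}, when $N=3$.
\end{description}
Thus we do not prove \cite[Main Theorem 1]{AMS} as stated; we disprove it and prove a corrected version. One case stays open: for $N=2$ without (A6), we have neither a proof of global existence nor a counterexample. We do not claim that (A6) is sharp.

Several ingredients are borrowed. Galerkin's method with eigenfunctions is classical \cite{Lions}. Lemma \ref{ibp} is a variant of \cite[Lemma 3.2]{Aiki}, and rests on a boundary computation of the kind found in \cite[Section 3.1]{Gris}. The uniqueness proof is that of \cite{AMS}, shortened. Positivity of the resolvent is a standard tool in pseudo-parabolic maximum principles \cite{SR,DP}. Producing a singularity by successive small-scale corrections, with the errors put into the forcing, is a strategy known from fluid mechanics \cite{CM}.

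\medskip\noindent
{\bf Outline:} Section 2 fixes the notation and Section 3 states the Main Theorems. Section 4 solves the truncated system, and Section 5 proves the Main Theorems. The counterexample occupies Section 5.3 and is not used elsewhere.

\section{Preliminaries}

\noindent\underline{\textbf{\textit{Basic notations.}}}
We put $H:=L^2(\Omega)$, $V:=H^1(\Omega)$ and $\sH:=L^2(0,T;H)$. The symbols $(\cdot,\cdot)_H$ and $|\cdot|_H$ are also used for vector fields, and $|\cdot|_\infty$ is the supremum norm. We write $[\xi]^\pm:=\max\{\pm\xi,0\}$ and $\cT_M\xi:=\max\{-M,\min\{\xi,M\}\}$. The operator $A_N:=-\Delta$ has the domain
\[
W_0:=\{z\in H^2(\Omega)\mid\nabla z\cdot n_\Gamma=0\mbox{ on }\Gamma\},\qquad |z|_{W_0}^2:=|z|_H^2+|A_Nz|_H^2 .
\]

\noindent\underline{\textbf{\textit{Standard facts.}}}
Besides the Sobolev, trace and Hardy inequalities, we use the following linear theory.
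\begin{itemize}
\item The norm of $W_0$ is equivalent to that of $H^2(\Omega)$. The embeddings of $W_0$ into $V$ and $C(\overline\Omega)$ are compact.
\item $H$ has an orthonormal basis of eigenfunctions of $A_N$, all in $C^\infty(\overline\Omega)$. The orthogonal projection $\Pi_n$ onto the span $V_n$ of the first $n$ of them is a contraction in $H$, $V$ and $W_0$. It converges strongly to the identity in each of these spaces.
\item The resolvent $\cR:=(I+\mu^2A_N)^{-1}$ preserves order. It is bounded from $H$ to $W_0$, from $L^{6/5}(\Omega)$ to $V$, and from $L^q(\Omega)$ to $L^\infty(\Omega)$ if $q>\max\{1,N/2\}$.
\end{itemize}

\section{Main results}

The assumptions of \cite{AMS} are these.
\begin{itemize}
\item[(A1)] $\mu,\nu>0$.
\item[(A2)] $g$ is locally Lipschitz, has a primitive $G\ge0$, and satisfies $\liminf_{\xi\to-\infty}g(\xi)=-\infty$ and $\limsup_{\xi\to\infty}g(\xi)=\infty$.
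\item[(A3)] $\alpha_0$ is locally Lipschitz with $\inf\alpha_0>0$, and $\alpha\in C^1(\R)$ is convex and nonnegative with $\alpha'(0)=0$.
\item[(A4)] $u\in L^\infty(Q)$ and $v\in\sH$.
\item[(A5)] $\eta_0,\theta_0\in W_0$.
\end{itemize}
The extra condition is used only where it is named.
\begin{itemize}
\item[(A6)] There are $C>0$ and $p\ge1$, with $p<2$ if $N=3$, such that for all $\xi\in\R$,
\[
\xi g(\xi)\ge-C\bigl(1+\xi^2+G(\xi)\bigr),\qquad|\alpha'(\xi)|\le C(1+|\xi|^p).
\]
\end{itemize}
It puts no upper bound on the growth of $|g|$ or $\alpha_0$. It holds for the usual choice $g(\eta)=\eta-1$, $\alpha(\eta)=\eta^2/2+\mathrm{const}$.

As in \cite{AMS}, a \emph{solution on $[0,T]$} is a pair $[\eta,\theta]$ with the following properties.
\begin{itemize}
\item[(S0)] $\eta\in W^{1,2}(0,T;W_0)\cap L^\infty(Q)$ and $\theta\in W^{1,2}(0,T;V)\cap L^\infty(0,T;W_0)$.
\item[(S1)] For a.e.\ $t$ and all $\varphi\in V$,
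\[
\bigl(\partial_t\eta+g(\eta)+\alpha'(\eta)|\nabla\theta|-u,\varphi\bigr)_H+\bigl(\nabla(\eta+\mu^2\partial_t\eta),\nabla\varphi\bigr)_H=0 .
\]
\item[(S2)] For a.e.\ $t$ and all $\psi\in V$,
\[
\bigl(\alpha_0(\eta)\partial_t\theta-v,\theta-\psi\bigr)_H+\nu^2\bigl(\nabla\partial_t\theta,\nabla(\theta-\psi)\bigr)_H+\int_\Omega\alpha(\eta)\bigl(|\nabla\theta|-|\nabla\psi|\bigr)dx\le0 .
\]
\item[(S3)] $[\eta(0),\theta(0)]=[\eta_0,\theta_0]$.
\end{itemize}

\begin{mainThm}[Existence and regularity]\label{M1}
Under (A1)--(A5), exactly one of the following holds.
\begin{itemize}
\item[(I)] (S) has a solution on $[0,T]$.
\item[(II)] There are $T_*\in(0,T]$ and a pair $[\eta,\theta]$ which is a solution on $[0,T']$ for every $T'<T_*$, with $\eta$ unbounded on $(0,T_*)\times\Omega$.
\end{itemize}
If $N=1$, or if (A6) holds, then (I) holds.
\end{mainThm}

\begin{mainThm}[Uniqueness and continuous dependence]\label{M2}
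Under (A1)--(A5), let $[\eta^k,\theta^k]$, $k=1,2$, be solutions on $[0,T]$ with forcings $[u^k,v^k]$ and possibly different initial data. Put $\zeta:=\eta^1-\eta^2$, $\vartheta:=\theta^1-\theta^2$ and
\[
J:=|\zeta|_H^2+\mu^2|\nabla\zeta|_H^2+\bigl|\sqrt{\alpha_0(\eta^1)}\,\vartheta\bigr|_H^2+\nu^2|\nabla\vartheta|_H^2 .
\]
Then
\[
J(t)\le C_1\bigl(J(0)+|u^1-u^2|_\sH^2+|v^1-v^2|_\sH^2\bigr)\quad\mbox{for all }t\in[0,T].
\]
The constant $C_1$ depends only on $\Omega,\mu,\nu$, the coefficients, and upper bounds for $T$, $|\eta^1|_\infty$, $|\eta^2|_\infty$, $|\partial_t\eta^1|_\sH$ and $|\partial_t\theta^2|_\sH$.
\end{mainThm}

\begin{mainThm}[Failure of global existence]\label{M3}
Let $\Omega$ be the unit ball of $\R^3$ and let $\mu=\nu=T=1$. There are $g,\alpha,\alpha_0,u,v,\eta_0,\theta_0$ satisfying (A1)--(A5) for which (S) has no solution on $[0,T]$.
\end{mainThm}

\section{Approximating method}

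For $M>0$, let (S)$_M$ denote (S) with $g$, $\alpha_0$ and $\alpha$ replaced by
\[
g\circ\cT_M,\qquad\alpha_0\circ\cT_M,\qquad\xi\mapsto\alpha(0)+\int_0^\xi\alpha'(\cT_Ms)\,ds .
\]
These agree with the original coefficients on $[-M,M]$.

\begin{theorem}[Solvability of the truncated system]\label{trunc}
Under (A1)--(A5), the system (S)$_M$ has a solution on $[0,T]$. Its norms in (S0) are at most $C_M(1+|\eta_0|_{W_0}+|\theta_0|_{W_0}+|u|_\sH+|v|_\sH)$, where $C_M$ is independent of the initial data and forcings.
\end{theorem}

Put $\gamma_n(y):=\sqrt{n^{-2}+|y|^2}$ for $y\in\R^N$. The proof needs one lemma.

\begin{lemma}\label{ibp}
Let $0\le a\in V$ and $z\in W_0\cap C^\infty(\overline\Omega)$, and put $\omega:=(\nabla\gamma_n)(\nabla z)$. Then
\[
(a\omega,\nabla A_Nz)_H\ge-C|a|_V|z|_{W_0},
\]
where $C$ depends only on $\Omega$.
\end{lemma}

\begin{proof}
Integrating by parts and summing over repeated indices,
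\[
(a\omega,\nabla A_Nz)_H=\int_\Omega a\,\partial_j\omega_i\,\partial_{ij}z\,dx+\int_\Omega\partial_ja\,\omega_i\,\partial_{ij}z\,dx-\int_\Gamma a\,\omega_i(n_\Gamma)_j\,\partial_{ij}z\,dS .
\]
The first integral is nonnegative because $\gamma_n$ is convex. The second is bounded by $C|a|_V|z|_{W_0}$ because $|\omega|\le1$. On $\Gamma$ the vector $\omega$ is a multiple of $\nabla z$, so it is tangent (and zero if $N=1$). Differentiating $\nabla z\cdot n_\Gamma=0$ along $\omega$ gives $|\omega_i(n_\Gamma)_j\partial_{ij}z|\le C|\nabla z|$. The trace inequality now bounds the third integral.
\end{proof}

\begin{proof}[Proof of Theorem \ref{trunc}]
In this proof $g,\alpha_0,\alpha$ denote the truncated coefficients. Thus $g,\alpha_0,\alpha'$ are bounded and continuous, $\inf\alpha_0>0$, and $\alpha\ge0$. We seek $\eta_n(t),\theta_n(t)\in V_n$, starting from $\Pi_n\eta_0$ and $\Pi_n\theta_0$, such that
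\begin{gather}
(I+\mu^2A_N)\partial_t\eta_n+A_N\eta_n=\Pi_n\bigl(u-g(\eta_n)-\alpha'(\eta_n)|\nabla\theta_n|\bigr),\label{G1}\\
\bigl(\alpha_0(\eta_n)\partial_t\theta_n-v,\psi\bigr)_H+\bigl(\nu^2\nabla\partial_t\theta_n+\alpha(\eta_n)(\nabla\gamma_n)(\nabla\theta_n),\nabla\psi\bigr)_H=0\quad(\psi\in V_n).\label{G2}
\end{gather}
The matrix multiplying the time derivatives is continuous and positive definite. So Carath\'eodory's theorem gives a solution, which continues as long as it stays bounded.

Put $X^2:=1+|\eta_n|_{W_0}^2+|\theta_n|_{W_0}^2$, and note that $|\alpha(\eta_n)|_V\le CX$. Equation \eqref{G1}, and \eqref{G2} with $\psi=\partial_t\theta_n$, give
\begin{equation}\label{G3}
|\partial_t\eta_n|_{W_0}+|\partial_t\theta_n|_V\le C\bigl(X+|u|_H+|v|_H\bigr).
\end{equation}
Since $A_N\theta_n\in V_n$, we may also take $\psi=A_N\theta_n$. Lemma \ref{ibp} then gives
\[
\frac{\nu^2}{2}\frac d{dt}|A_N\theta_n|_H^2\le C\bigl(|\partial_t\theta_n|_H+|v|_H+X\bigr)X .
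\]
Together these yield $\frac d{dt}X^2\le C(X^2+|u|_H^2+|v|_H^2)$. By Gronwall's lemma and \eqref{G3}, the pair $[\eta_n,\theta_n]$ exists on $[0,T]$ and obeys the asserted bound, uniformly in $n$.

By the Arzel\`a--Ascoli theorem, a subsequence converges to a pair $[\eta,\theta]$ in $C([0,T];V)^2$, a.e.\ in $Q$, and weakly-$*$ in the spaces of (S0). This gives (S0) and (S3). By dominated convergence the right side of \eqref{G1} converges in $\sH$, which gives (S1).

Finally, fix $\psi\in V$ and test \eqref{G2} with $\theta_n-\Pi_n\psi$. By convexity of $\gamma_n$,
\begin{multline*}
\bigl(\alpha_0(\eta_n)\partial_t\theta_n-v,\theta_n-\Pi_n\psi\bigr)_H+\nu^2\bigl(\nabla\partial_t\theta_n,\nabla(\theta_n-\Pi_n\psi)\bigr)_H\\
+\int_\Omega\alpha(\eta_n)\bigl(\gamma_n(\nabla\theta_n)-\gamma_n(\nabla\Pi_n\psi)\bigr)dx\le0 .
\end{multline*}
Integrate over any time interval and let $n\to\infty$. The time derivatives converge weakly in $L^2$ and all other factors converge strongly. Since $V$ is separable, (S2) follows.
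\end{proof}

\section{Proofs of Main Theorems}

\subsection{Proof of Main Theorem \ref{M1}}

The following bound takes the place of the comparison principle.

\begin{lemma}\label{bound}
Suppose that $N=1$ or that (A6) holds. There is a constant $M_*$ such that every solution on an interval $[0,T']\subset[0,T]$ satisfies $|\eta|\le M_*$.
\end{lemma}

\begin{proof}
All constants below are independent of $T'$. Note that $|\nabla\theta|\in W^{1,2}(0,T';H)$. Take $\psi=\theta(t-s)$ in (S2), divide by $s$, and let $s\downarrow0$. Adding (S1) with $\varphi=\partial_t\eta$, we get for some $c>0$
\[
\frac d{dt}\mathcal F(\eta,\theta)+c\bigl(|\partial_t\eta|_V^2+|\partial_t\theta|_V^2\bigr)\le(u,\partial_t\eta)_H+(v,\partial_t\theta)_H .
\]
As $\mathcal F\ge0$, both $\eta$ and $\theta$ are bounded in $W^{1,2}(0,T';V)$. This settles the case $N=1$.

Let $N\ge2$, and define the time-independent function
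\[
h:=1+\Bigl(1+|\eta_0|+\int_0^{T'}|\partial_t\eta|\,dt\Bigr)^{p-1}\Bigl(|\nabla\theta_0|+\int_0^{T'}|\nabla\partial_t\theta|\,dt\Bigr).
\]
Then $|\alpha'(\eta)||\nabla\theta|\le C(1+|\eta|)h$. By the Sobolev and H\"older inequalities, $h$ is bounded in $L^q(\Omega)$ for some $q>N/2$; for $N=3$ take $1/q=(p-1)/6+1/2<2/3$. Hence $|\cR h|_\infty\le C$.

Put $w:=\eta+\mu^2\partial_t\eta$. By (S1),
\[
(I+\mu^2A_N)w=\eta+\mu^2\bigl(u-g(\eta)-\alpha'(\eta)|\nabla\theta|\bigr).
\]
We have $w^2\in W_0$ and $(I+\mu^2A_N)w^2\le2w(I+\mu^2A_N)w$. Also $wg(\eta)=\eta g(\eta)+\mu^2\partial_tG(\eta)$. So (A6) and Young's inequality give, pointwise and for any $\varepsilon>0$,
\[
(I+\mu^2A_N)w^2+2\mu^4\partial_tG(\eta)\le CG(\eta)+\varepsilon hw^2+C_\varepsilon h(1+\eta^2).
\]
Define
\[
Y(t):=\Bigl|\int_0^tw^2\,ds+2\mu^4\,\cR G(\eta(t))\Bigr|_\infty,
\]
which is finite by (S0). Solving $\mu^2\partial_t\eta+\eta=w$ shows that $|\eta(t)|_\infty^2\le C(1+Y(t))$. Integrating the pointwise inequality in time and applying $\cR$, we obtain
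\[
Y(t)\le C+\varepsilon|\cR h|_\infty Y(t)+C_\varepsilon\int_0^t(1+Y)\,ds .
\]
Choose $\varepsilon$ small and apply Gronwall's lemma.
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M1}]
For $M>|\eta_0|_\infty$, let $[\eta_M,\theta_M]$ be given by Theorem \ref{trunc}. The function $\eta_M$ is continuous on $\overline Q$. Let $T_M\in(0,T]$ be the largest time up to which $|\eta_M|\le M$. On $[0,T_M]$ the pair solves (S). If $T_M=T$ for some $M$, then (I) holds. Otherwise $|\eta_M(T_M)|_\infty=M$ for every $M$, which Lemma \ref{bound} excludes when $N=1$ or (A6) holds.

In this second case the pairs agree on their common intervals by Main Theorem \ref{M2}, whose proof below is independent. They combine to give (II) with $T_*=\sup_MT_M$. Uniqueness also shows that (I) and (II) exclude each other.
\end{proof}

\subsection{Proof of Main Theorem \ref{M2}}

On the ranges of $\eta^1$ and $\eta^2$, the functions $g,\alpha,\alpha_0$ are Lipschitz, and $J$ is comparable to $|\zeta|_V^2+|\vartheta|_V^2$. Since $\alpha'$ is nondecreasing,
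\[
\bigl(\alpha'(\eta^1)|\nabla\theta^1|-\alpha'(\eta^2)|\nabla\theta^2|\bigr)\zeta\ge-|\alpha'(\eta^2)||\nabla\vartheta||\zeta| .
\]
So the difference of the identities (S1), with $\varphi=\zeta$, gives
\[
\frac d{dt}\bigl(|\zeta|_H^2+\mu^2|\nabla\zeta|_H^2\bigr)\le CJ+|u^1-u^2|_H^2 .
\]
Test (S2) for each solution with the other one, and add. This gives
\[
2\bigl(\alpha_0(\eta^1)\partial_t\theta^1-\alpha_0(\eta^2)\partial_t\theta^2,\vartheta\bigr)_H+\nu^2\frac d{dt}|\nabla\vartheta|_H^2\le CJ+|v^1-v^2|_H^2 .
\]
The first term differs from $\frac d{dt}\int_\Omega\alpha_0(\eta^1)\vartheta^2dx$ by at most
\[
C\int_\Omega\bigl(|\partial_t\eta^1|\vartheta^2+|\partial_t\theta^2||\zeta||\vartheta|\bigr)dx\le C\bigl(|\partial_t\eta^1|_H+|\partial_t\theta^2|_H\bigr)J,
\]
because $V\subset L^4(\Omega)$. Hence
\[
J'\le C\bigl(1+|\partial_t\eta^1|_H+|\partial_t\theta^2|_H\bigr)J+|u^1-u^2|_H^2+|v^1-v^2|_H^2,
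\]
and Gronwall's lemma finishes the proof. From (A2) we used only the local Lipschitz property, so the result applies to (S)$_M$ too. \qed

\subsection{Proof of Main Theorem \ref{M3}}

We prescribe $\eta$ and $\theta$, and read off $u$ and $v$ from the equations. The coefficients are altered step by step, always at values that $\eta$ has not yet taken. At a maximum of $\eta$ we create an oscillation with tiny amplitude but large total variation in time. In each period a small shell is then held back while its surroundings rise. The shells act from the inside outwards, so the losses add up at the centre and produce a deep minimum. This is repeated with alternating signs.

From now on $\Omega$ is the unit ball of $\R^3$ and $\mu=\nu=1$. Functions of $x$ are radial, $r:=|x|$, and the subscripts $t,r,\lambda$ denote derivatives. Put
\[
Df:=\diver(fx/r)=f_r+2f/r .
\]
By Hardy's inequality $D$ is bounded from $V$ to $H$. Let $X$ be the space of radial functions in $C^2(\overline\Omega)\cap W_0$. Integrating the radial equation shows that $\cR$ maps continuous radial functions boundedly into $X$. Fix a smooth nonincreasing $\chi$ with $\chi=1$ on $(-\infty,\frac12]$ and $\chi=0$ on $[1,\infty)$.

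\begin{definition}
A \emph{configuration} on $[0,T_0]\subset[0,1]$ consists of coefficients $g,\alpha,\alpha_0$ and radial functions $\eta\in C^1([0,T_0];X)$, $\theta\in W^{1,2}(0,T_0;W_0)$, such that:
\begin{itemize}
\item $g,\alpha',\alpha_0$ are bounded and Lipschitz, $g$ has compact support, $\alpha_0\ge1$, and $\alpha$ is convex and vanishes on $[-1,1]$;
\item $\theta_r$ is continuous and nonnegative, and $|\eta|<1$ on $\Gamma$.
\end{itemize}
Its forcings are
\[
u:=\eta_t-\Delta(\eta+\eta_t)+g(\eta)+\alpha'(\eta)\theta_r,\qquad v:=\alpha_0(\eta)\theta_t-\Delta\theta_t-D\alpha(\eta).
\]
It has a \emph{peak of height} $c>1$ if:
\begin{itemize}
\item $\eta(T_0,0)=c$ and $\eta<c$ at all other points, $\eta_t(T_0,0)=0$, and $\Delta\eta(T_0,0)<0$;
\item $\theta=0$ near $(T_0,0)$, and $g=0$ on $[c,\infty)$.
\end{itemize}
It has a \emph{well of depth} $c$ if its reflection, given by $-\eta$, $\theta$, $-g(-\,\cdot)$, $\alpha(-\,\cdot)$, $\alpha_0(-\,\cdot)$, has a peak of height $c$.
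\end{definition}

A configuration satisfies (S0)--(S3) with its own forcings and initial values. For (S2), multiply $v$ by $\theta-\psi$ and integrate by parts. Then use $\alpha(\eta)=0$ on $\Gamma$, $\theta_r=|\nabla\theta|$, and $\frac xr\cdot\nabla\psi\le|\nabla\psi|$.

We call a modification of a configuration \emph{negligible} if its parameters can be chosen to make the following arbitrarily small: the change of $u$ in $L^\infty$, of $v$ in $L^2$, and of the initial values in $W_0$.

\begin{lemma}\label{freeze}
In a configuration, suppose that $\theta_t=0$ on $\{\eta>c_1\}$. Let $r_1\ge0$, and let $f\in L^2$ be radial and vanish outside $\{\eta>c_1,\ r>r_1\}$. Then $v$ can be replaced by $v-f$, up to a negligible change. This is done by increasing $\alpha_0$ on $(c_1,\infty)$ and changing $\theta$ on a compact subset of $\{r_1<r\le1\}$.
\end{lemma}

\begin{proof}
Approximate $f$ in $L^2$ by a smooth radial $h$, compactly supported in the interior of $\{\eta>c_1,\ r_1<r<1\}$. Choose $0\le\zeta\in C_c^\infty(c_1,\infty)$ with $\zeta(\eta)=1$ on $\supp h$. Choose $b\in C_c^\infty(r_1,1)$ with $b\ge\int_0^{T_0}|h_r|\,dt$. Replace $\alpha_0$ and $\theta$ by
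\[
\alpha_0+\kappa\zeta,\qquad\theta+\frac1\kappa\Bigl(\int_0^rb\,dr'-\int_0^th\,dt'\Bigr).
\]
Then $\theta_r$ stays nonnegative. Since $\zeta(\eta)\theta_t=0$, the forcing $v$ changes by $-h+O(1/\kappa)$. The changes of $u$ and $\theta(0)$ are $O(1/\kappa)$. Take $\kappa$ large.
\end{proof}

\begin{lemma}\label{amplify}
There is an absolute constant $C_*$ with the following property. Suppose that a configuration on $[0,T_0]$ has a peak of height $c$, and that $|u(T_0,0)|\le\varepsilon$ with $\varepsilon>0$. For every large $L$ there is a configuration on some $[0,T_1]\subset[0,T_0]$ with a well of depth greater than $L$, such that:
\begin{itemize}
\item[(a)] the coefficients are unchanged on $(-\infty,c]$, and the new $g$ satisfies $\int_c^\infty[g]^-\le\varepsilon$ and $\max_{[c,\infty)}g\ge L$;
\item[(b)] on $[0,T_1]$, the changes of $u$ in $L^\infty$, of $v$ in $L^2$, and of the initial values in $W_0$ are at most $C_*\varepsilon$;
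\item[(c)] the new $u$ satisfies $|u(T_1,0)|\le\varepsilon/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $L>|\eta|_\infty+3$ be so large that $g=0$ on $(-\infty,-L]$. After each step we keep the same letters for the modified configuration. The changes of $\eta$ on $\Gamma$ will be arbitrarily small, so $|\eta|<1$ persists there.

\medskip\noindent
\emph{Step 1: flattening the peak.}
We arrange that
\begin{equation}\label{flat}
\eta\le c\ \mbox{ everywhere},\qquad\eta=c,\ \theta=0,\ u=0\ \mbox{ on }K:=[T_0-2\tau,T_0]\times\{r\le R\},
\end{equation}
for some small $\tau$ and $R$. Put $d(t,r):=\eta\bigl(t,r-r\chi(\frac r{2R})\bigr)-\eta(t,r)$. Define $\tilde d$ by
\[
\tilde d_t+\tilde d=\chi\Bigl(\frac{T_0-t}{8\tau}\Bigr)(d_t+d),\qquad\tilde d(T_0)=d(T_0),
\]
so that $\tilde d=d$ for $t\ge T_0-4\tau$. Replace $\eta$ by
\[
\eta+\tilde d+\chi\Bigl(\frac{T_0-t}{4\tau}\Bigr)\bigl(c-\eta(t,0)\bigr).
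\]
The function $\tilde d$ is bounded in $C^1([0,T_0];X)$ and supported in $\{r\le2R\}$. Hence $\tilde d$, $\tilde d_t$ and $\nabla\tilde d$ tend to $0$ uniformly, and $\tilde d(0)\to0$ in $W_0$, as $R\to0$. The last summand tends to $0$ in $C^1$ as $\tau\to0$, because $\eta_t(T_0,0)=0$.

For $t$ near $T_0$ the old $\eta(t,\cdot)$ is maximal at the origin. For $t\le T_0-4\tau$ it stays below $c$ by a positive margin. So \eqref{flat} holds if we choose first $\tau$ and then $R$ small.

The only change that is not negligible is the term $\Delta(\tilde d_t+\tilde d)$ in $u$. By the chain rule it is at most an absolute constant times the supremum of $|\nabla^2(\eta+\eta_t)|$ over $[T_0-8\tau,T_0]\times\{r\le2R\}$, for the old $\eta$. At $(T_0,0)$ this Hessian equals $-\frac13u(T_0,0)I$. So this step changes $u$ by at most an absolute constant times $\varepsilon$. All later changes will be negligible.

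\medskip\noindent
\emph{Step 2: creating an oscillation.}
Fix a smooth $Z$ on $[0,\infty)$ such that $sZ(s)$ is concave, $Z=1$ on $[0,1]$, and $Z=2/s$ on $[3,\infty)$. Then $sZ$ is nondecreasing and $0<Z\le\min\{1,2/s\}$. The function
\[
P(s):=\int_s^\infty\frac{Z(\xi)}{\xi}\,d\xi
\]
decreases from $\infty$ to $0$. Take $0\le\phi\in C_c^\infty(0,\infty)$ with $\phi=1$ on $[P(10),P(\frac16)]$, and put $y_1:=2+\max\supp\phi$. Define $a\in C^1(\R)$ to be zero on $(-\infty,0]$, affine on $[y_1+1,\infty)$, and such that
\[
a(P(s))=s^{-2}\quad\mbox{when }P(s)\le y_1+1 .
\]
In this range $a'(P(s))=2/(s^2Z(s))$, and $a(y)=y^2/4$ on $[0,\frac23]$. So $a$ is convex, and $a'$ is bounded and Lipschitz.

We shall choose a small $\rho$, then a small $r_0$, and then a large integer $n$. In this step, constants in $O(\cdot)$ are independent of these three, and $o(1)$ refers to $n\to\infty$. Put $\Lambda:=\rho^{-7/4}$ and $r_1:=e^3r_0$, and require $P(r_1/\rho)>y_1$. Let $\hat r$ be a mollification of $\max\{r,r_0\}$ which equals $r_0$ near $0$ and equals $r$ for $r\ge2r_0$. For $0\le\lambda\le1$ define
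\begin{gather*}
j(r):=\chi\Bigl(\frac rR\Bigr)\Bigl[\chi\Bigl(\frac r\rho\Bigr)\frac{\sinh r}r+\Bigl(1-\chi\Bigl(\frac r\rho\Bigr)\Bigr)\cosh r\Bigr],\qquad Y_0(r):=\chi\Bigl(\frac rR\Bigr)P\Bigl(\frac{\hat r}\rho\Bigr),\\
Y(\lambda,r):=Y_0(r)+j(r)\int_0^\lambda Z\Bigl(\frac{e^{-\xi}r}\rho\Bigr)d\xi .
\end{gather*}
Then $Y_0$ is nonincreasing, $Y_0\le Y\le Y_0+2$, $j=1+O(r^2)$, and $j_r=O(r)$. With $s:=e^{-\lambda}r/\rho$, the last integral equals $P(s)-P(r/\rho)$. Hence, for small $\rho$,
\begin{align}
&Y=P(s)+O(\rho^2),\quad Y_r=\partial_r\bigl(P(s)\bigr)+O(\rho)&&\mbox{for }2r_0\le r\le9\rho,\label{near}\\
&Y=\frac{2\rho}r\Bigl(\chi\Bigl(\frac rR\Bigr)+(e^\lambda-1)j\Bigr)\le\frac23&&\mbox{for }r\ge9\rho.\label{far}
\end{align}
The operator $I-\Delta$ annihilates $\sinh r/r$ and $\cosh r/r$ for $r>0$, and $Y_\lambda=jZ(s)$. Therefore
\[
(I-\Delta)Y_\lambda=\rho^{-2}E+O(\rho),
\]
where $E$ is supported in $\{\rho/2\le r\le9\rho\}$. As a function of $(\lambda,r/\rho)$, it is smooth with derivatives $O(1)$. By \eqref{near}, $\phi(Y)=1$ on $\supp E$.

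Put $t_0:=T_0-\tau$, $\ell:=200(L+c+1)$ and $m:=\ell/n$. Let $\lambda(t):=\sin^2(n\pi(t-t_0)/\tau)$ for $t\ge t_0$, and $\lambda(t):=0$ before. Then $m\lambda'$ and $m^2\lambda''$ are $O(1)$. Fix a constant $k\ge|m\lambda'E|$, independent of $\rho,r_0,n$, and set
\[
y:=\chi\Bigl(\frac{t_0-t}{\sqrt m}\Bigr)Y(\lambda(t),r),\qquad B:=\frac{k\phi(y)-m\lambda'E}{\rho^2\Lambda\,a'(y)}\ge0,
\]
with $B:=0$ where $\phi(y)=0$. Both are supported in $K$. Replace $\eta$, $\theta$, $g(\xi)$, $\alpha(\xi)$ by
\[
\eta+my,\qquad\theta+m\int_0^rB\,dr',\qquad g(\xi)-\frac k{\rho^2}\,\phi\Bigl(\frac{\xi-c}m\Bigr),\qquad\alpha(\xi)+\Lambda\,a\Bigl(\frac{\xi-c}m\Bigr).
\]
The initial values are unchanged, and $\int_c^\infty[g]^-=o(1)$. By \eqref{flat} and the choice of $B$, the change of $u$ is, uniformly,
\[
\rho^{-2}m\lambda'E-k\rho^{-2}\phi(y)+\Lambda a'(y)B+O(\rho)+o(1)=O(\rho)+o(1).
\]
Up to $o(1)$ in $L^2$, the change of $v$ is
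\begin{equation}\label{dv}
\alpha_0(\eta)\int_0^rmB_t\,dr'-D(mB_t)-\Lambda Da(y).
\end{equation}
For $t<t_0$, this is bounded in $H$ uniformly in $n$ and lives on a time interval of length $\sqrt m$. That part is $o(1)$ in $L^2$.

Let $t\ge t_0$. As a function of $x/\rho$, the quantity $\rho^2\Lambda mB_t$ is $O(1)$ in $C^1$ and is supported in a fixed annulus. So the first two terms of \eqref{dv} are $O(\Lambda^{-1}\rho^{-3/2})=O(\rho^{1/4})$ in $H$. We split the third term into three parts.
\begin{itemize}
\item Where $Y\le y_1$, we have $r\ge\rho P^{-1}(y_1)>r_1$. Since $D(r^{-2})=0$, formulas \eqref{near} and \eqref{far} give $Da(Y)=O(\rho^2/r)$. This part is $O(\Lambda\rho^2)=O(\rho^{1/4})$ in $H$.
\item Where $r\le r_1$, we have $Da(Y)=O((1+|\log r|)/r)$. For fixed $\rho$, this part tends to $0$ in $H$ as $r_0\to0$.
\item The part where $y>y_1$ and $r>r_1$ is removed by Lemma \ref{freeze}, with $c_1=c+my_1$. To see that the lemma applies, let $y(t,r)>y_1$, at any time $t$. Then $y(t,r')>y_1-2$ for all $r'\le r$. So $B(t,\cdot)=0$ on $[0,r]$, and $\theta(t,r)=0$.
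\end{itemize}
Hence the whole step is negligible.

Put $c_0:=c+mY_0(0)$. For large $n$ we have $m<1$ and $c_0<c+1$. If $y>Y_0(0)-1$, then $y>y_1$ and $Y_0>Y_0(0)-3$, so $r<r_1$. We have therefore achieved
\begin{equation}\label{osc}
\begin{gathered}
\eta(t,0)=c_0+m\lambda(t)\ \mbox{ for }t\ge t_0,\qquad\eta(t,\cdot)\le c_0\ \mbox{ whenever }\lambda(t)=0,\\
\theta=0\ \mbox{ on }\{\eta>c_0-m\}.
\end{gathered}
\end{equation}

\medskip\noindent
\emph{Step 3: turning the oscillation into a descent.}
Everything chosen so far is now fixed, and $\bar\eta$ denotes the present $\eta$. In Steps 3 and 4, $o(1)$ refers to a new parameter $\delta\to0$. Divide $(t_0,T_0)$ into the consecutive periods $I_1,\dots,I_n$ of $\lambda$, each of length $\sigma:=\tau/n$. Put
\[
\delta_i:=2^{i-n}\delta,\qquad Z_i:=Z(r/\delta_i),\qquad\beta_i:=-\frac m{32\sigma}\Delta Z_i .
\]
Since $sZ$ is concave, $\beta_i\ge0$, and $\beta_i$ is supported in $\{\delta_i\le r\le3\delta_i\}$. Let $\beta:=\beta_i$ on $I_i$, and $\beta:=0$ for $t\le t_0$. Take a smooth convex $\Phi$ with $\Phi=0$ on $(-\infty,c_0+\frac m8]$ and $\Phi'=1$ on $[c_0+\frac m4,\infty)$. Let $\eta$ solve
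\begin{equation}\label{ode}
\begin{gathered}
\eta_t-\Delta(\eta+\eta_t)+g(\eta)+\alpha'(\eta)\theta_r+\Phi'(\eta)\beta=u,\\
\eta(0)=\bar\eta(0)+\delta^{-1}r^2\chi\Bigl(\frac r{2\delta}\Bigr).
\end{gathered}
\end{equation}
After applying $\cR$, this is an ordinary differential equation in $X$ with a globally Lipschitz right side. The difference $z:=\bar\eta-\eta$ satisfies
\[
z_t+z=\cR\bigl(\Phi'(\eta)\beta\bigr)+\cR F,\qquad|F|\le C|z| .
\]
Both $|z(0)|_{W_0}$ and $|\beta_i|_{L^{6/5}(\Omega)}$ are $O(\delta^{1/2})$. By Gronwall's lemma $z\to0$ in $C([0,T_0];V)$, and hence $\cR F\to0$ uniformly. Also $(I-\Delta)(\chi(r)Z_i)+\Delta Z_i\to0$ in $H$, so $\cR\beta_i=\frac m{32\sigma}Z_i+o(1)$ uniformly. Since $\cR$ preserves order,
\begin{equation}\label{push}
-o(1)\le z_t+z\le\frac m{32\sigma}Z_i+o(1)\quad\mbox{on }I_i .
\end{equation}
The right inequality is an equality whenever $\Phi'(\eta)=1$ on $\supp\beta_i$. For $t\le t_0$ we have $z=o(1)$. Integrating \eqref{push}, and using $Z_l\le2\delta_l/r$, we find for $t\in I_i$
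\begin{equation}\label{zb}
-o(1)\le z\le\frac m{32}\sum_{l\le i}Z_l+o(1),\qquad\mbox{and so}\quad z\le\frac m8+o(1)\ \mbox{ for }r\ge\delta_i .
\end{equation}
On the middle half of $I_i$ we have $\lambda\ge\frac12$. There \eqref{osc} and \eqref{zb} give $\eta\ge c_0+\frac{3m}8-o(1)$ on $\supp\beta_i$, so equality holds on the right of \eqref{push}. As $Z_i(0)=1$ and $T_0\le1$,
\begin{equation}\label{deep}
z(T_0,0)\ge e^{-1}\,n\,\frac m{32\sigma}\,\frac\sigma2-o(1)>\frac\ell{200},\qquad\mbox{and so}\quad\eta(T_0,0)<-L .
\end{equation}

It remains to realize $\Phi'(\eta)\beta$ as part of the term $\alpha'(\eta)\theta_r$. By \eqref{osc} and $z\ge-o(1)$, we have $\theta=0$ on $\{\eta>c_0\}$. For the same reason $\eta<c_0+\frac m8$ on all of $\Omega$ at times near the endpoints of the $I_i$. We may therefore smooth $\beta$ in time near these endpoints without affecting \eqref{ode}. In particular $\eta\in C^1([0,T_0];X)$.

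With a large constant $\Lambda_1$, replace $\bar\eta$, $\alpha$, $\theta$ by
\[
\eta,\qquad\alpha+\Lambda_1\Phi,\qquad\theta+\frac1{\Lambda_1}\int_0^r\beta\,dr' .
\]
For the old $\theta$ we have $\Phi'(\eta)\theta_r=0$, so by \eqref{ode} the forcing $u$ changes by $O(1/\Lambda_1)$. Since $z\to0$ in $C([0,T_0];V)$, the forcing $v$ changes by
\[
-\Lambda_1D\Phi(\eta)+o(1)+O(1/\Lambda_1)\quad\mbox{in }L^2 .
\]
We choose $\delta$ first and then $\Lambda_1$. The term $D\Phi(\eta)$ vanishes outside $\{\eta>c_0+\frac m8\}$, and on that set the new $\theta_t$ is zero. Lemma \ref{freeze} with $r_1=0$ removes it. So this step is negligible too.

\medskip\noindent
\emph{Step 4: locating the well.}
By \eqref{zb}, $\eta$ is bounded uniformly in $\delta$. Since $\Phi'(\eta)\beta\ge0$, equation \eqref{ode} gives $(\partial_t+1)(\Delta\eta-\eta)\ge-C$, with $C$ independent of $\delta$. Initially $\Delta\eta\ge6/\delta-C$ for $r\le\delta$. So for small $\delta$ we have $\Delta\eta>0$ on $[0,T_0]\times\{r\le\delta\}$, and $\eta$ is strictly increasing in $r$ there.

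If $r\ge\delta$ or $t\le t_0$, then $z<1$, and so $\eta>-L$. By \eqref{deep}, the minimum of $\eta$ is less than $-L$, and it is attained only at points with $r=0$ and $t>t_0$. Let $T_1$ be the first such time. At $t=T_0$ both $\lambda'$ and $\Phi'(\eta)$ vanish, so
\[
\eta_t(T_0,0)=-z_t(T_0,0)=z(T_0,0)+o(1)>0 .
\]
Hence $T_1<T_0$ and $\eta_t(T_1,0)=0$. Moreover $\theta=0$ near $(T_1,0)$, by \eqref{osc} and because Step 3 does not change $\theta$ for small $r$. So the restriction to $[0,T_1]$ has a well of depth greater than $L$.

Property (b) holds by construction. Property (c) holds because $u$ vanished on $K$ after Step 1, and the later changes are negligible. Finally, add to $g$ a nonnegative Lipschitz bump of height $L$, supported to the right of $\max\eta$ and of $\supp g$. This does not affect the forcings, and it completes (a).
\end{proof}

\begin{proof}[Proof of Main Theorem \ref{M3}]
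Start on $[0,1]$ from
\[
g=\alpha=0,\qquad\alpha_0=1,\qquad\theta=0,\qquad\eta=\bigl(2-(1-t)^2\bigr)(1-r^2)^2 .
\]
This configuration has a peak of height $2$, and $u(1,0)=24$. Apply Lemma \ref{amplify} and its reflection alternately, with $\varepsilon=24\cdot2^{-k}$ for $k=0,1,2,\dots$ and with $L\to\infty$. On the part of $[0,1]$ that a step discards, keep the previous forcings. We obtain configurations $[\eta_k,\theta_k]$ with $|\eta_k|_\infty\to\infty$. By (b), $u_k$ converges in $L^\infty(Q)$, $v_k$ converges in $\sH$, and the initial values converge in $W_0$.

By (a), the coefficients are eventually independent of $k$ on each bounded interval. Their limits satisfy (A3). The limit $g$ is locally Lipschitz, has the behaviour at $\pm\infty$ required in (A2), and satisfies
\[
\int_0^\infty[g]^-\,d\xi+\int_{-\infty}^0[g]^+\,d\xi<\infty .
\]
So it has a nonnegative primitive, and the limit data satisfy (A1)--(A5).

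Suppose that (S) with these data has a solution $[\eta,\theta]$ on $[0,1]$, and take $M>|\eta|_\infty+1$. For large $k$, let $t_k>0$ be the first time at which $|\eta_k(t_k)|_\infty=M$. On $[0,t_k]$, both $[\eta_k,\theta_k]$ and $[\eta,\theta]$ solve (S)$_M$ with the same coefficients. By uniqueness and Theorem \ref{trunc}, their norms in (S0) are bounded uniformly in $k$. Main Theorem \ref{M2} then gives $\eta_k(t_k)-\eta(t_k)\to0$ in $V$. This difference is bounded in $W_0$, which embeds compactly in $C(\overline\Omega)$, so it tends to $0$ uniformly. That contradicts $|\eta_k(t_k)|_\infty=M>|\eta|_\infty+1$.
\end{proof}

\end{document}
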